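\documentclass[11pt,envcountsame]{llncs}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}[1]{\overline{#1}}
\title{The \v{C}ern\'y conjecture for automata whose clusters are joined by redirections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\spnewtheorem{Thm}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{Lemma}[Thm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{Conjecture}[Thm]{Conjecture}{\bfseries}{\itshape}
\spnewtheorem{Rmk}[Thm]{Remark}{\itshape}{\rmfamily}
\spnewtheorem{Prop}[Thm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{Claim}{Claim}{\itshape}{\rmfamily}
\spnewtheorem{Cor}[Thm]{Corollary}{\bfseries}{\itshape}
\begin{document}
\maketitle

\begin{abstract}
A redirection of a letter is obtained by diverting some of its transitions to one common state. We prove the \v{C}ern\'y conjecture for automata consisting of an arbitrary letter, with any number of clusters, together with redirections of that letter and of the identity. The arbitrary letter may be replaced by any set of commuting letters. We also prove the conjecture for strongly connected automata with simple idempotents whose permutation letters generate an intransitive or a regular group.
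\end{abstract}

\section{Introduction}
Throughout, $\mathscr A=(Q,\Sigma)$ is a complete deterministic automaton with $n$ states, words act on the right, and $\varepsilon$ is the empty word. One calls $\mathscr A$ \emph{synchronizing} if $Qw$ is a singleton for some $w\in\Sigma^*$, and such a $w$ is a \emph{reset word}. The central problem of the area is the following.

\begin{Conjecture}[\v{C}ern\'y~\cite{cerny}]
A shortest reset word of a synchronizing automaton with $n$ states has at most $(n-1)^2$ letters.
\end{Conjecture}

The general upper bounds in the literature are cubic; Wang and Dong~\cite{wangdong} recently brought the leading coefficient below $0.111$. Volkov~\cite{volkov} keeps a list of the classes for which the conjecture, or at least a quadratic bound, has been established.

One line of work assumes that some letter has a single \emph{cluster}, meaning that its transitions form a connected graph. When that letter is a cyclic permutation, the conjecture is due to Pin~\cite{pin} for $n$ prime and to Dubuc~\cite{dubuc} for all $n$. B\'eal, Berlinkov and Perrin~\cite{bbp} gave a quadratic bound for one-cluster automata. Steinberg~\cite{steinberg} proved the conjecture for those whose cycle has prime length, and Zhu~\cite{zhucluster} has now removed the primality assumption.

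A second line concerns \emph{automata with simple idempotents}, in which each letter either is a permutation or moves exactly one state. \v{C}ern\'y's extremal examples are of this kind. Rystsov~\cite{rystsovidem} proved the bound $2(n-1)^2$ for this class. Zhu's bound $2n^2-7n+7$ from~\cite{zhutrans} applies when the permutation letters generate a transitive group. Hoffmann proved the conjecture for two-letter automata in which one letter is a simple idempotent and the other is arbitrary; see~\cite[Item A10]{volkov}.

We prove the conjecture for a class that puts no restriction on the number of clusters. Say that a letter $b$ is a \emph{redirection} of $a\in\Sigma\cup\{\varepsilon\}$ if all states $q$ with $qb\neq qa$ have the same image under $b$. The redirections of $\varepsilon$ are the semiconstant letters of Rystsov and Szyku{\l}a~\cite{primitive}, and they include the simple idempotents.

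A subset $\Sigma_0\subseteq\Sigma$ is a \emph{base} if every other letter is a redirection of an element of $\Sigma_0\cup\{\varepsilon\}$. A non-empty set $C\subseteq Q$ is a \emph{core} for $\Sigma_0$ if
\begin{enumerate}
\item every state can be taken into $C$ by a word over $\Sigma$; and
\item the letters of $\Sigma_0$ permute $C$, and the group $G$ that they generate on $C$ is transitive.
\end{enumerate}
Nothing is assumed about the action of $\Sigma_0$ outside $C$.

Our main result, Theorem~\ref{main}, says that the \v{C}ern\'y conjecture holds whenever there is a core on which $G$ acts regularly, or a core with at most $(n+1)/2$ states. In the regular case the bound is
\[(n-1)^2-\binom{n-|C|}{2},\]
which is attained both for $|C|=1$ and for $|C|=n$. It follows that the conjecture holds for every automaton with a base of commuting letters. Already the case of a one-letter base extends Hoffmann's theorem to alphabets of any size.

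It also follows that, among strongly connected automata with simple idempotents, the conjecture can fail only if the permutation letters generate a transitive, non-regular group. We do not settle that remaining case, and we do not improve the bound for general automata. Remark~\ref{limit} shows where the argument stops.

The proof uses the extension method relative to $C$, as is done relative to the cycle in~\cite{bbp,steinberg}. The new point is that the rest of the automaton can be explored by one state at a time. A trip of length at most $2(n-|C|)+1$ acts on $C$ as a permutation followed by a redirection of the identity, and such trips, together with the base, suffice to synchronize $C$. Two ingredients are adapted from earlier work. Proposition~\ref{gather} follows Rystsov's argument for automata with a zero~\cite{rystsovzero}. The use of a digraph of translated pairs also goes back to Rystsov~\cite{rystsovidem}, and Lemma~\ref{strong} refines Zhu's analysis of its strong components~\cite{zhutrans}. All proofs are given in full.

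\section{Proof of the main result}

Until the end of the proof of Theorem~\ref{main}, let $\mathscr A$ be synchronizing, with a base $\Sigma_0$ and a core $C$. Put $m=|C|$ and $\tau=n-m$. For $S\subseteq Q$ we write $Sw\inv$ for the set of states that $w$ sends into $S$.

For each $b\in\Sigma\setminus\Sigma_0$, choose $\ov b\in\Sigma_0\cup\{\varepsilon\}$ of which $b$ is a redirection. For $b\in\Sigma_0$, put $\ov b=b$. This defines a morphism $w\mapsto\ov w$ from $\Sigma^*$ to $\Sigma_0^*$. In particular, $\ov w$ always permutes $C$.

Call a word $w$ \emph{guided from} a state $q$ if, for each factorization $w=ubv$ with $b\in\Sigma\setminus\Sigma_0$, one has $qub\neq qu\ov b$. In other words, the path from $q$ uses a letter outside the base only along a diverted transition. If $u$ is guided from $q$ and $v$ is guided from $qu$, then $uv$ is guided from $q$. Words over $\Sigma_0$ are guided from every state.

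\begin{Prop}\label{guided}
Let $q\in Q$ and $w\in\Sigma^*$.
\begin{enumerate}
\item There is a word $w'$, guided from $q$, with $qw'=qw$, $\ov{w'}=\ov w$ and $|w'|\leq|w|$.
\item If $w$ is guided from $q$, then $pw\in\{p\ov w,\,qw\}$ for all $p\in Q$.
\end{enumerate}
\end{Prop}
\begin{proof}
For the first statement, replace by $\ov b$ each occurrence of a letter $b$ that violates the definition. This does not change the states visited from $q$.

The second is proved by induction on $|w|$, the case $w=\varepsilon$ being trivial. Let $w=ub$ with $b\in\Sigma$. If $pu=qu$, then $pw=qw$. Otherwise $pu=p\ov u$ by induction, and we are done if $pub=pu\ov b$. In the remaining case $b\notin\Sigma_0$, and $b$ differs from $\ov b$ at $pu$. It also differs from $\ov b$ at $qu$, because $w$ is guided. As $b$ is a redirection of $\ov b$, we get $pub=qub$.
\end{proof}

We begin by moving all states into the core.

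\begin{Prop}\label{gather}
There is a word $z$ with $Qz\subseteq C$ and $|z|\leq\tau(\tau+1)/2$.
\end{Prop}
\begin{proof}
Let $X\subseteq Q$ have exactly $j\geq1$ states outside $C$. Choose $q\in X\setminus C$ and a word $v$ with $qv\in C$, so that $|v|$ is as small as possible. By Proposition~\ref{guided} we may take $v$ to be guided from $q$.

By minimality, the $|v|$ states that the path visits before its endpoint are distinct, lie outside $C$ and, apart from $q$, lie outside $X$. Hence $|v|\leq\tau-j+1$. Proposition~\ref{guided} gives $Cv\subseteq C\ov v\cup\{qv\}=C$, so $Xv$ has at most $j-1$ states outside $C$.

Starting from $X=Q$ and repeating this step, we reach a subset of $C$ after at most $\sum_{j=1}^{\tau}(\tau-j+1)=\tau(\tau+1)/2$ letters.
\end{proof}

An \emph{excursion} is a pair $(q,w)$ such that $q\in C$, the word $w$ is guided from $q$, and $qw\in C$. Its \emph{length} is $|w|$, and its \emph{arc} is the ordered pair
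\[(q\ov w,\,qw)\in C\times C.\]
Let $E$ be the set of arcs of excursions of length at most $2\tau+1$, with loops discarded. For $t\geq0$, let $\Gamma_t$ be the digraph with vertex set $C$ and arc set
\[\{(xg,yg)\mid (x,y)\in E,\ g\in\Sigma_0^*,\ |g|\leq t\}.\]
These digraphs have no loops and increase with $t$. Denote their union by $\Gamma_\infty$.

If $(q,w)$ is an excursion with arc $(x,y)$ and $g\in\Sigma_0^*$, then $(q,wg)$ is an excursion with arc $(xg,yg)$. Thus every arc of $\Gamma_t$ is the arc of an excursion of length at most $2\tau+1+t$.

A digraph is called \emph{connected} if its underlying undirected graph is connected. The next lemma shows that short excursions are enough. It is the only step in the proof of Theorem~\ref{main} that uses the existence of a reset word.

\begin{Lemma}\label{connected}
The digraph $\Gamma_\infty$ is connected.
\end{Lemma}
\begin{proof}
Write $x\sim y$ if $x,y\in C$ lie in the same connected component of $\Gamma_\infty$. The finite group $G$ acts on $\Gamma_\infty$ by automorphisms, so
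\begin{equation}\label{cancel}
x\sim y\iff xg\sim yg\qquad(g\in\Sigma_0^*).
\end{equation}

Let $R=C\Sigma^*$. For each $q\in R$, taking shortest paths and applying Proposition~\ref{guided}, choose
\begin{itemize}
\item a state $s_q\in C$ and a word $u_q$, guided from $s_q$, with $s_qu_q=q$ and $|u_q|\leq\tau$;
\item a word $v_q$, guided from $q$, with $qv_q\in C$ and $|v_q|\leq\tau$.
\end{itemize}
For $q\in C$ we take $s_q=q$ and $u_q=\varepsilon$. Define $\lambda\colon R\to C$ by $\lambda(q)=s_q\ov{u_q}$. Then $\lambda$ is the identity on $C$. We show that
\begin{equation}\label{label}
\lambda(qb)\sim\lambda(q)\ov b\qquad(q\in R,\ b\in\Sigma).
\end{equation}

Put $r=qb$. Proposition~\ref{guided}, applied to $u_qb$, gives a word $u$ guided from $s_q$ with $|u|\leq\tau+1$, $s_qu=r$ and $s_q\ov u=\lambda(q)\ov b$. Then $(s_q,uv_r)$ and $(s_r,u_rv_r)$ are excursions of length at most $2\tau+1$. Their arcs are
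\[\bigl(\lambda(q)\ov b\,\ov{v_r},\ rv_r\bigr)\quad\text{and}\quad\bigl(\lambda(r)\ov{v_r},\ rv_r\bigr).\]
Each of these is a loop or belongs to $E$. Therefore $\lambda(q)\ov b\,\ov{v_r}\sim\lambda(r)\ov{v_r}$, and \eqref{cancel} yields \eqref{label}.

Induction on $|w|$, using \eqref{cancel} and \eqref{label}, now gives $\lambda(xw)\sim x\ov w$ for all $x\in C$ and $w\in\Sigma^*$. Let $w$ be a reset word. For any $x,y\in C$ we have
\[x\ov w\sim\lambda(xw)=\lambda(yw)\sim y\ov w,\]
and so $x\sim y$ by \eqref{cancel}.
\end{proof}

To enlarge a subset of $C$ we shall need an arc that enters it. So we estimate how soon $\Gamma_t$ becomes strongly connected.

\begin{Lemma}\label{strong}
Let $m\geq2$. Then $\Gamma_t$ is strongly connected for $t=m-2+\lfloor m/2\rfloor$. If $G$ is regular, then already $\Gamma_{m-1}$ is strongly connected.
\end{Lemma}
\begin{proof}
By Lemma~\ref{connected}, $E$ is non-empty, so $\Gamma_0$ has at most $m-1$ connected components. If $\Gamma_t$ and $\Gamma_{t+1}$ have the same connected components, then each letter of $\Sigma_0$ maps components into components. In that case they are also the components of $\Gamma_\infty$, and there is just one. Hence $\Gamma_t$ is connected for all $t\geq m-2$.

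Since $G$ is transitive, any state of $C$ can be sent to any other by a word over $\Sigma_0$ of length at most $m-1$. Applying this to the two ends of an arc of $E$, we see that every vertex of $\Gamma_{m-1}$ has an incoming arc and an outgoing arc.

Call a strong component a \emph{source} if no arc enters it from outside, and a \emph{sink} if no arc leaves it. A non-empty set that no arc enters contains a source. Let $c_t$, $s_t$ and $s'_t$ be the numbers of strong components, sources and sinks of $\Gamma_t$, and put
\[\psi_t=c_t+s_t+s'_t.\]
Each source of $\Gamma_{t+1}$ contains a source of $\Gamma_t$, and likewise for sinks. So all three numbers are non-increasing in $t$.

\begin{Claim}\label{drop}
If $t\geq m-1$ and $\Gamma_{t+1}$ is not strongly connected, then $\psi_{t+1}\leq\psi_t-2$.
\end{Claim}
\begin{proof}[of claim]
We first show that either $s_{t+1}<s_t$, or some source of $\Gamma_{t+1}$ contains at least two strong components of $\Gamma_t$. If neither holds, then the two digraphs have the same sources $K_1,\ldots,K_s$. Let $U$ be their union, and let $a\in\Sigma_0$.

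The sets $C\cap K_ia\inv$ are non-empty and pairwise disjoint. No arc of $\Gamma_t$ enters $C\cap K_ia\inv$, since its image under $a$ would be an arc of $\Gamma_{t+1}$ entering $K_i$. So each of these $s$ sets contains a source of $\Gamma_t$, and together they contain all $s$ sources. Thus $Ua\subseteq U$.

By transitivity $U=C$, so no arc of $\Gamma_{t+1}$ joins two different strong components. This is impossible, because $\Gamma_{t+1}$ is connected but not strongly connected.

Reversing all arcs, we find in the same way that either $s'_{t+1}<s'_t$, or some sink of $\Gamma_{t+1}$ contains at least two strong components of $\Gamma_t$. No strong component of $\Gamma_{t+1}$ is both a source and a sink, again because $\Gamma_{t+1}$ is connected but not strongly connected. So the sources and the sinks make separate contributions, each at least $1$, to $\psi_t-\psi_{t+1}$.
\end{proof}

Suppose now that $j\geq0$ and that $\Gamma_{m-1+j}$ is not strongly connected. Then $\psi_{m-1+j}\geq4$. In $\Gamma_{m-1}$ no strong component is both a source and a sink. Moreover, every source and every sink has at least two vertices, since there are no loops and every vertex has arcs in both directions. Hence $\psi_{m-1}\leq m$.

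Claim~\ref{drop} gives $4\leq m-2j$. This fails for $j=\lfloor m/2\rfloor-1$, which proves the first assertion.

If $G$ is regular, an element of $G$ is determined by the image of one state. It is therefore represented by a word of length at most $m-1$. So $\Gamma_{m-1}=\Gamma_\infty$, and the latter is strongly connected by the first assertion.
\end{proof}

We can now assemble a reset word.

\begin{Thm}\label{main}
Let $\mathscr A$ be a synchronizing automaton with $n$ states that has a core of size $m$, with group $G$.
\begin{enumerate}
\item If $G$ is regular, then $\mathscr A$ has a reset word of length at most
\[(n-1)^2-\binom{n-m}{2}.\]
\item If $m\geq2$, then, whatever $G$ is, $\mathscr A$ has a reset word of length at most
\[(n-1)^2-\binom{n-m}{2}+(m-2)\bigl(\lfloor m/2\rfloor-1\bigr).\]
\end{enumerate}
In particular, $\mathscr A$ satisfies the \v{C}ern\'y conjecture if $G$ is regular or if $m\leq(n+1)/2$.
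\end{Thm}
\begin{proof}
Let $z$ be the word from Proposition~\ref{gather}. If $m=1$, then $G$ is regular and $z$ is a reset word of length at most $n(n-1)/2=(n-1)^2-\binom{n-1}{2}$. So let $m\geq2$, and let $T$ be such that $\Gamma_T$ is strongly connected.

\begin{Claim}\label{extend}
Let $S\subseteq C$, and let $(q,w)$ be an excursion whose arc enters $S$, that is, $q\ov w\notin S$ and $qw\in S$. Then $|C\cap Sw\inv|>|S|$.
\end{Claim}
\begin{proof}[of claim]
The set $S'=C\cap S\ov w\inv$ has $|S|$ elements and does not contain $q$. If $p\in S'$, then $pw\in\{p\ov w,qw\}\subseteq S$ by Proposition~\ref{guided}. Hence $C\cap Sw\inv$ contains $S'\cup\{q\}$.
\end{proof}

Choose $(x,y)\in E$. This arc enters $\{y\}$, so Claim~\ref{extend} gives a word $w_1$ of length at most $2\tau+1$ for which $S_1=C\cap\{y\}w_1\inv$ has at least two elements.

As long as $S_i\neq C$, some arc of $\Gamma_T$ enters $S_i$. Claim~\ref{extend} then gives a word $w_{i+1}$ of length at most $2\tau+1+T$ for which $S_{i+1}=C\cap S_iw_{i+1}\inv$ is larger than $S_i$. We arrive at $S_k=C$ with $k\leq m-1$.

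Since $S_{i+1}w_{i+1}\subseteq S_i$, the word $zw_k\cdots w_1$ sends all of $Q$ to $y$. Its length is at most
\[\frac{\tau(\tau+1)}{2}+(m-1)(2\tau+1)+(m-2)T.\]
Using $(n-1)^2=(m-1)^2+2\tau(m-1)+\tau^2$, we can rewrite this number as
\[(n-1)^2-\binom{\tau}{2}+(m-2)(T-m+1).\]
The two bounds follow on substituting the two values of $T$ given by Lemma~\ref{strong}.

Finally, if $2\leq m\leq(n+1)/2$, then $\tau\geq m-1$, and so
\[\binom{\tau}{2}\geq\frac{(m-1)(m-2)}{2}\geq(m-2)\bigl(\lfloor m/2\rfloor-1\bigr).\]
The second bound is then at most $(n-1)^2$.
\end{proof}

To apply the theorem we have to find a core. In a synchronizing automaton, let $Q_0$ be the set of states that can be reached from every state. It contains the target of any reset word and is invariant under all letters. It equals $Q$ exactly when the automaton is strongly connected.

\begin{Cor}\label{commuting}
The \v{C}ern\'y conjecture holds for every synchronizing automaton with a base whose letters commute as maps on $Q$. In particular, it holds if there is a letter $a$, with any number of clusters, such that every other letter is a redirection of $a$ or of $\varepsilon$.
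\end{Cor}
\begin{proof}
Let $C$ be minimal among the non-empty subsets of $Q_0$ that are invariant under the base $\Sigma_0$. For $a\in\Sigma_0$, commutativity shows that $Ca$ is another such subset. As $Ca\subseteq C$, we get $Ca=C$. So $\Sigma_0$ permutes $C$, and it does so transitively by minimality. Thus $C$ is a core. A transitive abelian permutation group is regular, so Theorem~\ref{main} applies.
\end{proof}

\begin{Cor}\label{idempotents}
Let $\mathscr A$ be a synchronizing automaton with simple idempotents or, more generally, one whose permutation letters form a base. If these letters act on $Q_0$ intransitively, or generate a regular group on $Q_0$, then $\mathscr A$ has a reset word of length at most $(n-1)^2$.
\end{Cor}
\begin{proof}
Every orbit of the permutation letters on $Q_0$ is a core. If there are at least two orbits, one of them has at most $n/2$ states. Otherwise $Q_0$ is a core with a regular group. In both cases the result follows from Theorem~\ref{main}.
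\end{proof}

\begin{Rmk}
The first bound of Theorem~\ref{main} is exact at both ends of the range of $m$. \v{C}ern\'y's automata~\cite{cerny} consist of an $n$-cycle and a simple idempotent. They have a regular core with $m=n$ and need $(n-1)^2$ letters. In a synchronizing automaton with a zero, that is, a state fixed by every letter, the zero is a core for the base $\Sigma$. Rystsov~\cite{rystsovzero} constructed such automata that need $n(n-1)/2$ letters.
\end{Rmk}

\begin{Rmk}\label{limit}
If $\Gamma_{m-1}$ were always strongly connected, our proof would give the conjecture for all automata with simple idempotents. This is false. Take $Q=C=\mathbb Z/4\mathbb Z\cup\{\infty\}$. Let the base consist of the cycle $(0\,1\,2\,3)$ and the transposition $(0\,\infty)$, and add the simple idempotent that sends $1$ to $3$. The base generates the symmetric group, so the automaton is synchronizing. Here $E=\{(1,3)\}$, and the arcs of $\Gamma_4$ are
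\[(1,3),\ (2,0),\ (3,1),\ (2,\infty),\ (0,2),\ (3,\infty),\ (\infty,2),\ (0,\infty),\ (3,0).\]
None of them enters $\{1,3\}$, so Lemma~\ref{strong} is exact for $m=5$. To treat transitive non-regular groups by this method, one would have to offset long extension steps against short ones.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{bbp}
M.-P. B\'eal, M.~V. Berlinkov and D.~Perrin.
A quadratic upper bound on the size of a synchronizing word in one-cluster automata.
\emph{Internat. J. Found. Comput. Sci.}, 22:277--288, 2011.

\bibitem{cerny}
J.~\v{C}ern\'y.
Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi.
\emph{Mat.-Fyz. \v{C}asopis Sloven. Akad. Vied}, 14:208--216, 1964.

\bibitem{dubuc}
L.~Dubuc.
Sur les automates circulaires et la conjecture de \v{C}ern\'y.
\emph{RAIRO Inform. Th\'eor. Appl.}, 32:21--34, 1998.

\bibitem{pin}
J.-E. Pin.
Sur un cas particulier de la conjecture de \v{C}ern\'y.
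In \emph{Automata, Languages and Programming}, Lecture Notes in Comput. Sci. 62, pages 345--352. Springer, 1978.

\bibitem{rystsovzero}
I.~K. Rystsov.
Reset words for commutative and solvable automata.
\emph{Theoret. Comput. Sci.}, 172:273--279, 1997.

\bibitem{rystsovidem}
I.~K. Rystsov.
Estimation of the length of reset words for automata with simple idempotents.
\emph{Cybernet. Systems Anal.}, 36:339--344, 2000.

\bibitem{primitive}
I.~Rystsov and M.~Szyku{\l}a.
Primitive automata that are synchronizing.
arXiv:2307.01302, 2023.

\bibitem{steinberg}
B.~Steinberg.
The \v{C}ern\'y conjecture for one-cluster automata with prime length cycle.
\emph{Theoret. Comput. Sci.}, 412:5487--5491, 2011. arXiv:1005.1835.

\bibitem{volkov}
M.~V. Volkov.
List of results on the \v{C}ern\'y conjecture and reset thresholds for synchronizing automata.
arXiv:2508.15655, 2025.

\bibitem{wangdong}
Q.~Wang and D.~Dong.
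An asymptotic bound of $0.111n^3$ for the reset thresholds of synchronizing automata.
arXiv:2612.32328, 2026.

\bibitem{zhutrans}
Y.~Zhu.
A quadratic upper bound on the reset thresholds of synchronizing automata containing a transitive permutation group.
arXiv:2407.08135, 2024.

\bibitem{zhucluster}
Y.~Zhu.
The \v{C}ern\'y conjecture for one-cluster automata via annular spectral descent.
arXiv:2607.19675, 2026.

\end{thebibliography}

\end{document}
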